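# A short proof of the $O(d^{4/3})$ bound for almost-equidistant sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set in $\mathbb R^d$ is *almost equidistant* if among any three of its points some two are at distance $1$. Kupavskii, Mustafa and Swanepoel proved that such a set has $O(d^{4/3})$ points. We give a self-contained proof in under a page, with an explicit constant. A separate complement shows that the constant can be taken to be $1+o(1)$.

## 1. Introduction

Let $f(d)$ be the largest size of an almost-equidistant set in $\mathbb R^d$. Rosenfeld [7] proved that such a set has at most $2d$ points if it lies on a sphere of radius $1/\sqrt2$. Bezdek and Lángi [2] proved the bound $2d+2$ for smaller spheres.

For general sets, Balko, Pór, Scheucher, Swanepoel and Valtr [1] showed that $f(d)\ge 2d+4$ for $d\ge3$ and that $f(d)=O(d^{3/2})$. Polyanskii [5] proved $f(d)\le 5d^{13/9}$ and conjectured $f(d)=O(d)$. The best known upper bound, $f(d)=O(d^{4/3})$, is due to Kupavskii, Mustafa and Swanepoel [3]. We prove it in the following form.

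**Theorem 1.** *For every $d\ge1$, an almost-equidistant set in $\mathbb R^d$ has fewer than $9(d+2)^{4/3}$ points.*

I know of two earlier proofs of the $O(d^{4/3})$ bound. Both work by showing that the points, or all but $O(d^{4/3})$ of them, lie very close to a sphere of radius $1/\sqrt2$.

* The original proof [3] takes a largest unit simplex and splits the points by their number of unit distances to it. One part is bounded by double counting. The other is handled by centroid computations, Bessel's inequality about an auxiliary point, and a rank estimate.
* Polyanskii's proof [6, Theorem 14] combines a geometric lemma on barycentres of simplices [6, Lemma 6] with a self-bounding inequality for the largest row sum of a distance matrix. This places the set in a small ball. A separate theorem on sets in small balls [6, Theorem 11] finishes the proof. That theorem uses a cubic trace identity, an inequality of Bezdek and Lángi, and Weyl's inequality.

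**What is new.** It is unnecessary to locate the points. We use the matrix $M=(1-\|v_i-v_j\|^2)$, which has at most one negative eigenvalue. The new step is inequality (1) below. Because $M$ has sparse rows and is positive semidefinite on the hyperplane $\sum x_i=0$, its negative eigenvalue is small *relative to the Frobenius norm of $M$*. This norm then cancels against the cubic trace identity, so we never need an upper bound on any entry or row sum of $M$. The proof uses no partition of the set, no centroid or sphere estimates, no bootstrapping and no theorem about a special case.

**What is borrowed.** The cubic trace identity goes back to Rosenfeld [7]. The matrix, in the form $I-M$, is used by Polyanskii [5, Section 2], who records its rank, inertia, sparsity and traces. The positivity in (a) below is Schoenberg's classical property of squared distances. All these facts are proved again here.

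Section 2 contains the entire proof of Theorem 1. Section 3 is an optional complement about the constant.

## 2. Proof of Theorem 1

Let $\{v_1,\dots,v_n\}\subset\mathbb R^d$ be almost equidistant. Put $k=d+2$ and $u=n^{-1/2}(1,\dots,1)^{\mathsf T}$. Let $M$ be the symmetric $n\times n$ matrix with entries
$$M_{ij}=1-\|v_i-v_j\|^2=(1-\|v_i\|^2)-\|v_j\|^2+2\langle v_i,v_j\rangle .$$
It has unit diagonal and the following properties.

**(a)** *$M$ has rank at most $k$, and $x^{\mathsf T}Mx\ge0$ for $x\perp u$.* The three summands above give matrices of rank at most $1$, $1$ and $d$. If $\sum x_i=0$, then $x^{\mathsf T}Mx=2\|\sum x_iv_i\|^2$.

**(b)** *Each row of $M$ has at most $k$ nonzero entries.* The points $v_j\ne v_i$ not at distance $1$ from $v_i$ are pairwise at distance $1$. They form a regular simplex, so there are at most $d+1$ of them.

**(c)** *$\operatorname{tr}\big((M-I)^3\big)=0$.* The diagonal of $M-I$ is zero, and $M_{ij}M_{jl}M_{li}=0$ for distinct $i,j,l$.

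By (a), $M$ has at most one negative eigenvalue, counted with multiplicity. Call it $-\mu$, and put $\mu=0$ if there is none. Below, $\lambda$ runs over the at most $k$ nonzero eigenvalues of $M$. Define $s>0$ by
$$s^2=\sum_{i,j}M_{ij}^2=\sum\lambda^2 .$$

**The negative eigenvalue is small.** By (b) and Cauchy–Schwarz in each row,
$$\|Mu\|^2=\frac1n\sum_i\Big(\sum_jM_{ij}\Big)^2\le\frac kn\,s^2 .$$
If $\mu>0$, take a unit eigenvector $w$ for $-\mu$ and write $w=x+tu$ with $x\perp u$. Then $\|x\|\le1$ and $|t|\le1$, so (a) gives
$$\mu\le x^{\mathsf T}Mx-w^{\mathsf T}Mw=-t\,(x+w)^{\mathsf T}Mu\le2\|Mu\| .$$
Hence
$$\mu\le 2s\sqrt{k/n}. \tag{1}$$

**Comparing moments.** We have $\sum\lambda=\operatorname{tr}M=n$, so expanding (c) gives
$$\sum\lambda^3=3s^2-2n. \tag{2}$$
Thus $\sum|\lambda|^3\le3s^2+2\mu^3$. The power mean inequality for at most $k$ numbers gives $n\le\sqrt k\,s$ and $s^3\le\sqrt k\sum|\lambda|^3$. Together with (1), these yield
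$$1\le\frac{\sqrt k\,(3s^2+2\mu^3)}{s^3}=\frac{3\sqrt k}{s}+2\sqrt k\Big(\frac\mu s\Big)^3\le\frac{3k}{n}+\frac{16k^2}{n^{3/2}} .$$
If $n\ge9k^{4/3}$, the right side is at most $\frac13+\frac{16}{27}<1$. Therefore $n<9k^{4/3}$. $\qquad\blacksquare$

## 3. Complement: the leading constant

Nothing in this section is needed for Theorem 1. The proofs in [3, 6] leave the constant unspecified. Looking at the coordinates of the eigenvector $w$ gives the following refinement, which to my knowledge is new.

**Theorem 2.** *$f(d)\le(1+o(1))\,d^{4/3}$ as $d\to\infty$.*

*Proof.* Keep the notation of Section 2. We first show, much as in [5, Section 3.2], that every almost-equidistant set with $n\ge3k$ points satisfies
$$\mu+1\ge(n-3k)\,k^{-2/3}. \tag{3}$$
Let $P_j$ be the sum of the $j$-th powers of the positive eigenvalues. Then $P_1\ge n$. Cauchy–Schwarz gives $P_2\ge n^2/k$, and Chebyshev's sum inequality gives $P_3\ge P_1P_2/k$. By (2),
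$$(\mu+1)^3\ge\mu^3+3\mu^2\ge P_3-3P_2\ge\Big(\frac nk-3\Big)\frac{n^2}{k}\ge\frac{(n-3k)^3}{k^2},$$
which proves (3).

We may now assume that $k$ is large and $n\ge k^{4/3}$. By (3), $\mu>0$ and $n/\mu=O(k^{2/3})$. Put $b=\sqrt\mu\,w$, so that $G=M+bb^{\mathsf T}$ is positive semidefinite. Order the points so that $|b_1|\le\dots\le|b_n|$.

*A lower bound for most $|b_i|$.* Let $m=\lceil k^{7/6}\rceil=o(n)$. Since $G$ is positive semidefinite, the leading $m\times m$ block of $M$ has no eigenvalue below $-mb_m^2$. Applying (3) to $v_1,\dots,v_m$ gives $mb_m^2+1\ge(m-3k)k^{-2/3}$. Hence
$$|b_i|\ge|b_m|\ge(1-o(1))\,k^{-1/3}\qquad\text{for all } i\ge m. \tag{4}$$

*An upper bound on average.* Fix $i$ and let $S_i=\{j\ne i:M_{ij}\neq0\}$. Let $z$ agree with $b$ on $S_i$ and vanish elsewhere, and put $B_i=\|z\|^2$. The principal submatrix of $M$ on $S_i$ is the identity, and $b_i+(Mz)_i=(Mb)_i=-\mu b_i$. Therefore
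$$z^{\mathsf T}Gz=B_i+B_i^2,\qquad (Gz)_i=-b_i(\mu+1-B_i),\qquad G_{ii}=1+b_i^2 .$$
Cauchy–Schwarz for the form $G$ gives $|b_i|(\mu+1-B_i)\le(1+|b_i|)(B_i+1)$. It follows that
$$\mu|b_i|\le(1+2|b_i|)(B_i+1).$$
By (b) and the symmetry of $M$, we have $\sum_iB_i\le k\|b\|^2=k\mu$. Consequently
$$\sum_i\frac{|b_i|}{1+2|b_i|}\le k+\frac n\mu=(1+o(1))\,k .$$
The function $y\mapsto y/(1+2y)$ is increasing for $y\ge0$, so by (4) the left side is at least $(1-o(1))\,nk^{-1/3}$. Thus $n\le(1+o(1))k^{4/3}$. $\qquad\blacksquare$

There is a concrete obstacle to going further. A *Krein graph* $\mathrm{Kre}(r)$ is a triangle-free strongly regular graph with parameters $(n,d,0,r^2+r)$, where
$$n=(r^2+3r)^2,\qquad d=r^3+3r^2+r .$$
Such a graph exists for $r=1$ (the Clebsch graph) and $r=2$ (the Higman–Sims graph), but not for $r=3$; see [4]. To my knowledge, it is open whether infinitely many exist. The next statement uses the standard eigenspace embedding of a strongly regular graph. The link between two-distance almost-equidistant sets and spectra of triangle-free graphs is noted in [6, Section 7.2].

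**Proposition 3.** *If $\mathrm{Kre}(r)$ exists, then $f(r^3+3r^2+r)\ge(r^2+3r)^2$. In particular, $f(22)\ge100$.*

*Proof.* Let $A$ be the adjacency matrix and $J$ the all-ones matrix. Then $Au=du$ and $A^2=dI+(r^2+r)(J-I-A)$. So the eigenvalues of $A$ on $u^\perp$ are $r$ and $-r^2-2r$, and $\operatorname{tr}A=0$ shows that the latter has multiplicity $d$.

It follows that $I-A/r+J/(r^2+3r)$ has eigenvalue $r+3$ with multiplicity $d$, and that all its other eigenvalues are $0$. It therefore equals $(2\langle v_i,v_j\rangle)$ for some $v_1,\dots,v_n\in\mathbb R^d$. For $i\ne j$ we get $\|v_i-v_j\|^2=1+A_{ij}/r$. Since the graph is triangle-free, these $n$ points are almost equidistant. $\qquad\blacksquare$

For these parameters, $n/d^{4/3}\to1$ as $r\to\infty$. So any improvement of the exponent $4/3$, or even of the constant $1$ in Theorem 2, would prove that only finitely many of the graphs $\mathrm{Kre}(r)$ exist.
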